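\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\calS{\mathcal S}
\newcommand\s{{\bf s}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\dt{\operatorname{DT}}
\newcommand\stab{\operatorname{Stab}}
\newcommand\len{\operatorname{len}}
\newcommand\ad{\operatorname{ad}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Saito structures from stability conditions]{Saito Frobenius structures \\ from stability conditions}
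\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Stoppa and Sutherland used Donaldson--Thomas invariants to build a Frobenius structure on the stability space $\stab(\A(Q))$ of each quiver $Q$ mutation equivalent to $A_n$. They identified it with a branch of the Saito structure for $n\leq 5$, and predicted the same for all $n$. We prove this by constructing an explicit open embedding of $\stab(\A(Q))$ in the unfolding space, and show that the structures of adjacent hearts can be glued along their common wall.

We then classify the inputs of the construction for all quivers of finite type. Quivers of types $D$ and $E$ never yield the corresponding Saito structures, but we recover these from other quivers, and also from the Dynkin quivers after relaxing the construction. An example with four vertices shows that mutation does not correspond to analytic continuation in general.
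\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The wall-crossing formula for Donaldson--Thomas invariants can be read as an isomonodromy condition \cite{bt_stab, joy}, of the same kind as the one governing semisimple Frobenius manifolds \cite{dub}. Barbieri, Stoppa and Sutherland \cite{bss} used this to extract Frobenius manifolds from the $\operatorname{CY}_3$ category $\D=\D(Q)$ of a quiver with potential.

Suppose $Q$ has $n\geq2$ vertices. Let $\A=\A(Q)$ be the standard heart and $\stab(\A)\cong\HH^n$ the corresponding open chamber of $\stab(\D)$. The input in \cite{bss} is a collection of linearly independent classes $\alpha_1,\dots,\alpha_n\in K(\A)$ satisfying two conditions. We call it an \emph{admissible basis} (Definition \ref{admissible}). Projecting Joyce's generating function produces a Stokes matrix $\calS(\s)$, depending on parameters $\s$. Its value at the Joyce point $\s_J=(1,\dots,1)$ defines a Frobenius structure with canonical coordinates $u_i=Z(\alpha_i)$. We address three questions about this construction.\\

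\noindent $(A)$ \emph{Mutations of $A_n$.} By \cite[Theorems 1 and 2]{bss} the result is a branch of the Saito structure of the $A_n$ singularity when $Q$ is the linear $A_n$ quiver, and also for all its mutations when $n\leq5$. The second statement is checked by listing braids, and is predicted there for all $n$. We prove it in a stronger form. The bases used in \cite{bss} belong to a combinatorial class which we call \emph{tree bases} (Definition \ref{treeBasis}).

\begin{thmIntro}\label{thmAn}
Let $Q$ be mutation equivalent to $A_n$, for any $n$. Then $K(\A(Q))$ has tree bases. For each of them the Frobenius structure at the Joyce point is holomorphic on all of $\stab(\A(Q))$, and is the pullback of the Saito structure under an explicit open embedding
\[
\stab(\A(Q))\longrightarrow\{x^{n+1}+a_1x^{n-1}+\dots+a_n\}\cong\C^n .
\]
\end{thmIntro}

In particular there are no poles and no monodromy, although the canonical coordinates may collide in $\stab(\A(Q))$.\\

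\noindent $(B)$ \emph{The other Dynkin types.} One would like the same theorem with $A_n$ replaced by $D_n$ or $E_n$. We show that this is false for every admissible basis. A tree basis singles out a vertex $q$ of $Q$, and we write $Q\setminus q$ for the full subquiver on the other vertices. A basis is \emph{irreducible} if the projected connection is not block diagonal.

\begin{thmIntro}\label{thmClass}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] If $Q$ is mutation equivalent to a Dynkin quiver, or is acyclic without multiple arrows, then its irreducible admissible bases are exactly its tree bases.
\item[(ii)] A tree basis for an arbitrary quiver $Q$ yields a branch of the $A_n$ Saito structure if and only if $Q\setminus q$ is mutation equivalent to $A_{n-1}$.
\item[(iii)] If $Q$ is mutation equivalent to $D_n$ or $E_n$, then every irreducible admissible basis yields the Saito structure of type $A_n$. No admissible basis yields that of type $D_n$ or $E_n$.
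\end{enumerate}
\end{thmIntro}

There are two ways round this obstruction. One can change the quiver, or one can keep the formula for the Stokes factors and impose admissibility only on classes of objects of the heart.

\begin{thmIntro}\label{thmADE}
Let $\Delta$ be a Dynkin diagram of type $A_n$, $D_n$ or $E_n$.
\begin{enumerate}
\item[(i)] There is a quiver $Q$ with $n$ vertices and a tree basis which yields a branch of the Saito structure of type $\Delta$, on all of $\stab(\A(Q))$.
\item[(ii)] Orient $\Delta$ towards one of its vertices, and let $\alpha_i$ be the dimension vectors of the indecomposable projective representations. Then the Donaldson--Thomas Stokes factors \eqref{factors} are isomonodromic, and yield a branch of the Saito structure of type $\Delta$ on all of $\stab(\A(\Delta))$. This structure extends, with the same formula for its Stokes factors at $\s_J$, to a connected open subset of $\stab(\D(\Delta))$. For every $Q$ mutation equivalent to $\Delta$, this subset meets the chamber of a heart with quiver $Q$.
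\end{enumerate}
\end{thmIntro}

We do not claim that the formula in (ii) holds on the whole chamber of a mutated heart.\\

\noindent $(C)$ \emph{Mutation and analytic continuation.} In \cite{bss} the structures of different hearts are compared on the configuration space of $n$ points in $\C$. In type $A$ the continuation can be carried out in $\stab(\D)$ itself. On the other hand, it is suggested in \cite[Section 8]{bss} that mutation equivalent quivers should give branches of one Frobenius manifold, for suitable bases, whenever the construction applies to both. This fails for \emph{connected} admissible bases, those which are already irreducible to first order in $\s$.

\begin{thmIntro}\label{thmMut}\leavevmode
\begin{enumerate}
\item[(i)] Let $Q$ be mutation equivalent to $A_n$, and let $\A'$ be a tilt of $\A=\A(Q)$ at a simple object. There is a basis of $K(\D)$ which is a tree basis for both hearts, and the two Frobenius structures glue holomorphically along the wall between $\stab(\A)$ and $\stab(\A')$.
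\item[(ii)] There are mutation equivalent quivers $Q'$, $Q''$ with four vertices, both having connected admissible bases, such that every such basis for $Q'$ yields the $A_4$ Saito structure and no such basis for $Q''$ does.
\end{enumerate}
\end{thmIntro}

Our main tool is a closed formula for $\calS(\s)$, which exhibits $\calS(\s_J)$ as the Cartan matrix of a tree with quadratic zero relations. In type $A$ this algebra is gentle. Given the formula, braid equivalence of the Stokes matrices could also be deduced from the theorem of Assem and Happel on gentle trees \cite{ah} and the transitivity of the braid action on exceptional sequences \cite{cb}. We use instead the classical description of polynomials by trees of sheets (cf.\ \cite{loo}), indexing the sheets by the permitted threads of \cite{ag}. Noncrossing trees, which we also use, describe exceptional sequences of type $A$ in \cite{araya}. Fomin and Neville \cite{fn} relate mutations to the braid action on unipotent companions of quivers; those matrices differ in general from the ones studied here. For another route from Donaldson--Thomas invariants to Frobenius structures see \cite{bri}.

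\medskip

\noindent\textbf{Plan of the paper.} Section \ref{secBack} recalls the construction and gives a criterion for recognising Saito structures. Section \ref{secTree} introduces tree bases and computes their Stokes matrices. Theorems \ref{thmAn}, \ref{thmClass}, \ref{thmADE} and \ref{thmMut} are proved in Sections \ref{secAn}, \ref{secClass}, \ref{secADE} and \ref{secMut} respectively.

\section{Frobenius structures at the Joyce point}\label{secBack}

\subsection{Holomorphic generating functions}
Quivers have no loops or $2$-cycles. If $Q$ is mutation equivalent to an acyclic quiver, it carries the potential obtained by mutation. Otherwise any potential for which the invariants of \cite[Chapter 7]{js} are defined will do.

We write $S_e$ for the simple object at a vertex $e$, and also for its class. The Euler form is $\bra S_e,S_f\ket=\#\{f\to e\}-\#\{e\to f\}$. For $\beta=\sum b_eS_e$ put
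\[
\len(\beta)=\sum|b_e|,\qquad \s^{|\beta|}=\prod s_e^{|b_e|}.
\]
A nonzero class is \emph{effective} if all $b_e\geq0$. A decomposition of $\beta$ into nonzero classes is \emph{reduced} if the lengths add up to $\len(\beta)$, that is if the summands lie in one closed orthant. We call $Z\in\stab(\A)$ \emph{generic} if no nonzero class has real central charge, and non-proportional classes have $\R$-independent central charges. Generic points are dense.

The space $\C[K(\A)]$ is a Lie algebra with
\[
[x_\beta,x_\gamma]=\kappa(\beta,\gamma)x_{\beta+\gamma},\qquad \kappa(\beta,\gamma)=(-1)^{\bra\beta,\gamma\ket}\bra\beta,\gamma\ket .
\]
Set $\epsilon_\beta=-\dt(\beta,Z)\,\s^{|\beta|}x_\beta$. We need two properties of the invariants \cite{js}.
\begin{enumerate}
\item[(D1)] $\dt(\beta,Z)=\dt(-\beta,Z)$ vanishes if there is no semistable object of class $\beta$. It equals $1$ if $\A$ has a unique semistable object of class $\beta$, and this is stable and without self-extensions.
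\item[(D2)] The clockwise product of the elements $\exp\sum_{Z(\beta)\in\ell}\epsilon_\beta$ over the rays $\ell\subset\HH$ does not depend on $Z$.
\end{enumerate}

For the Stokes data of a connection
\begin{equation}\label{conn}
d-\Big(\frac{U}{t^2}+\frac{V}{t}\Big)dt
\end{equation}
we follow \cite{bt_stokes}; the variable in \cite{bss} is $z=-t$. The \emph{Stokes matrix} is the clockwise product of the Stokes factors in $\HH$. By \cite[Section 4.8]{bt_stokes}, Stokes factors of the form $\exp\sum_{Z(\beta)\in\ell}\epsilon_\beta$ are realised by the element $V$ with weight components
\begin{equation}\label{inverse}
V_\beta=\sum_{k\geq1}\ \sum_{\beta_1+\dots+\beta_k=\beta}J_k(Z(\beta_1),\dots,Z(\beta_k))\,\epsilon_{\beta_1}\cdots\epsilon_{\beta_k}.
\end{equation}
Here $U$ acts on weight $\beta$ by $Z(\beta)$, the $J_k$ are universal functions, and $J_1=1/2\pi i$. This is a Lie series: the sum over the orderings of given $\beta_1,\dots,\beta_k$ is a Lie polynomial. For small matrices $\epsilon_\beta$ it converges.

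In $\C[K(\A)][\![\s]\!]$ the right hand side of \eqref{inverse} is $f^\beta_\s(Z)x_\beta$, where $f^\beta_\s$ is Joyce's generating function. We have normalised signs so as to obtain the Stokes factors of \cite[Corollary 4.5]{bss}. We have
\[
f^\beta_\s=\bar f^\beta\,\s^{|\beta|}+\text{terms of higher degree},
\]
and only reduced decompositions contribute to $\bar f^\beta$. The functions $\bar f^\beta$ are holomorphic on $\stab(\A)$, and Joyce's differential equation (see \cite{joy} and \cite[Proposition 3.17]{bs}) gives
\begin{equation}\label{pde}
d\bar f^\delta=\sum_{\delta=\beta+\gamma\ \text{reduced}}\kappa(\beta,\gamma)\,\bar f^\beta\bar f^\gamma\,d\log Z(\gamma).
\end{equation}

\subsection{The construction}
By a \emph{basis} we mean $n$ linearly independent elements of $K(\A)$. The conditions below are those of \cite[Lemmas 7.1 and 8.1]{bss}, on which the two main theorems of that paper rest.

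\begin{definition}\label{admissible}
A basis $\alpha_1,\dots,\alpha_n$ is \emph{admissible} if it satisfies
\begin{enumerate}
\item[$\bullet$] the \emph{quadratic condition}: for all distinct $i,j,k$,
\[
\bra\alpha_i,\alpha_j\ket\bra\alpha_i-\alpha_k,\alpha_k-\alpha_j\ket=\bra\alpha_i,\alpha_k\ket\bra\alpha_k,\alpha_j\ket;
\]
\item[$\bullet$] the \emph{vanishing condition}: $\bra\beta,\gamma\ket\bar f^\beta\bar f^\gamma=0$ for each reduced decomposition $\alpha_i-\alpha_j=\beta+\gamma$ with $\{\beta,\gamma\}$ not of the form $\{\alpha_i-\alpha_k,\alpha_k-\alpha_j\}$.
\end{enumerate}
\end{definition}

The \emph{leading term} of the $(i,j)$ entry of a matrix over $\C[\![\s]\!]$ will mean its part of degree $\len(\alpha_i-\alpha_j)$. Project $\ad\sum f^\beta_\s x_\beta$ to the span of the $x_{\alpha_i}$ and keep the leading terms. This gives the matrix
\[
\bar V_{ij}=\kappa(\alpha_i,\alpha_j)\,\bar f^{\alpha_i-\alpha_j}\,\s^{|\alpha_i-\alpha_j|}
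\]
of \cite[Corollary 7.2]{bss}. The basis is \emph{irreducible} if $\bar V$ is not block diagonal for any nontrivial partition of the indices.

Let $U=\operatorname{diag}(u_i)$, where $u_i=Z(\alpha_i)$. Let $\calS(\s)$ consist of the leading terms of the Stokes matrix of $(U,\bar V)$. For small $\s$, formula \eqref{inverse} provides a skew-symmetric matrix $\tilde V_\s(Z)$ whose Stokes matrix is exactly $\calS(\s)$. When $\calS(\s)$ is independent of $Z$, the pair $(U,\tilde V_\s)$ defines a Frobenius type structure. Pulling it back along a flat eigenvector of $\tilde V_\s$ with nonzero components gives a Frobenius manifold (\cite[Theorem 5.12]{hert}, \cite[Theorem 5.4]{bss}).

The matrix $\tilde V_\s$ is multivalued in $\s$. To evaluate at the Joyce point we continue $\tilde V_{\tau\s_J}$ meromorphically along $0\leq\tau\leq1$, and we use its largest eigenvalue. Metrics are always understood up to a constant factor.

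\begin{rmk}
The isomonodromy statement in \cite[Corollary 7.2]{bss} is phrased with the same power of $(\s)$ for all entries. We need only its entrywise form, and we prove this for all tree bases in Section \ref{secTree}.
\end{rmk}

\subsection{Saito structures}
We recall some standard facts, see \cite{dub, dubP, hr}. Let $M_\Delta\cong\C^n$ be the unfolding space of the simple singularity of type $\Delta$. Its Saito structure is semisimple on the locus $M^\circ_\Delta$ of functions with nondegenerate critical points, and there the critical values $u_i$ are canonical coordinates. The eigenvalues of $V$ are $\frac12-\frac mh$, where $h$ is the Coxeter number and $m$ runs over the exponents. The largest one is simple, and its eigenvector is the unit field.

Suppose the $\Im u_i$ are distinct. Let $v_i$ be the vanishing cycle along the ray $u_i+\R_{\geq0}$, with the symmetric intersection form normalised by $v_i\cdot v_i=2$. Up to conjugation by a diagonal matrix of signs, the Stokes matrix is the unipotent matrix with off-diagonal entries
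\begin{equation}\label{saito}
\calS_{ij}=\begin{cases}v_i\cdot v_j&\text{if }\Im u_i>\Im u_j,\\0&\text{if }\Im u_i<\Im u_j.\end{cases}
\end{equation}
To check the convention, number the $u_i$ by decreasing imaginary part and let $r_i$ be the reflection in $v_i$. The two canonical solutions of \eqref{conn} are oscillatory integrals over the thimbles lying above the rays $u_i\pm\R_{\geq0}$. When compared through the upper half plane, the thimbles pointing left have boundaries $v_i'=r_1\cdots r_{i-1}v_i$, and $v_j=v_j'+\sum_{i<j}(v_i\cdot v_j)v'_i$.

\begin{lem}\label{recognise}
Let $\calS(\s)$ be a real polynomial matrix with unit diagonal and $\calS(0)=I$, whose other entries $\calS_{ij}$ vanish unless $\alpha_i-\alpha_j$ is effective. Suppose that
\begin{enumerate}
\item[$\bullet$] $\calS(\tau\s_J)+\calS(\tau\s_J)^T$ is positive definite for $0\leq\tau\leq1$;
\item[$\bullet$] there is a holomorphic map $F\colon\stab(\A)\to M_\Delta^\circ$ such that $F(Z)$ has critical values $Z(\alpha_i)$, and Stokes matrix $\calS(\s_J)$ up to signs for generic $Z$.
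\end{enumerate}
Then the structure at the Joyce point exists and is the pullback of the Saito structure by the local biholomorphism $F$. It extends to the open set $\C\cdot\stab(\A)\subset\stab(\D)$, with Stokes factors which are constant along the orbits of $\C$.
\end{lem}

\begin{proof}
Fix a generic $Z$ and write $\calS=\calS(\tau\s_J)$. The prescribed monodromy is conjugate to $(\calS^T)^{-1}\calS$. If $\calS w=\mu\calS^Tw$ with $w\neq0$, then $\mu=z/\bar z$, where $z=\bar w^T\calS w$ has positive real part. So $\mu\notin\R_{\leq0}$, and the principal logarithm of the monodromy is holomorphic for $\tau$ near $[0,1]$.

The Stokes data determine a meromorphic connection on $\C$, framed at $t=0$. The logarithm determines its unique logarithmic extension over $t=\infty$ with exponents in the strip $|\Re|<\frac12$. A matrix $V$ with these Stokes data and with spectrum in the strip exists precisely when the resulting bundle on $\PP^1$ is trivial, \emph{and it is then unique}. The bundles depend holomorphically on $\tau$ and are trivial near $\tau=0$, where $V=\tilde V_{\tau\s_J}$. By Malgrange's theorem (see \cite[Section I.5]{sab}) they are trivial outside a discrete set, and $V$ is meromorphic in $\tau$ and regular outside this set. The matrix $V$ of the Saito structure has spectrum in the strip, so it is the value at $\tau=1$.

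The signs of the normalised idempotents can be chosen once for all $Z$. Indeed $\Im u_i$ and $\Im u_j$ can only cross when $\calS_{ij}=\calS_{ji}=0$, and such a crossing does not change the Stokes matrix. So the two Frobenius type structures agree, and pulling back along the unit field returns the Saito structure.

Finally $F$ intertwines the Euler fields, and the Euler field of $M_\Delta^\circ$ is complete. For each $\sigma\in\stab(\D)$ the set of $c\in\C$ with $c\cdot\sigma\in\stab(\A)$ is a strip or empty. So $F$ extends equivariantly. The Euler flow rescales $U$ and fixes $V$, hence it preserves the Stokes factors.
\end{proof}

\section{Tree bases and their Stokes matrices}\label{secTree}

The \emph{graph} $T$ of a basis has vertices $1,\dots,n$, and an oriented edge $i\to j$ labelled by $e$ whenever $\alpha_i-\alpha_j=S_e$. By linear independence distinct edges have distinct labels, and hence there are no cycles. The basis is \emph{connected} if $T$ is. In that case every vertex of $Q$ but one, denoted by $q$, labels an edge, and $\len(\alpha_i-\alpha_j)$ is the distance from $i$ to $j$ in $T$.

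\begin{definition}\label{treeBasis}
A \emph{tree basis} is a connected basis such that
\begin{enumerate}
\item[(T1)] for some total order $\prec$ on the indices, $\bra\alpha_i,\alpha_j\ket=1$ whenever $i\prec j$;
\item[(T2)] $\bra S_e,S_f\ket=0$ whenever $e$, $f$ are disjoint edges of $T$.
\end{enumerate}
\end{definition}

Assume (T1), and place the indices on a circle in the order $\prec$. For distinct $i,k,j$ we have
\begin{equation}\label{cyclic}
\bra\alpha_i-\alpha_k,\alpha_k-\alpha_j\ket=\bra\alpha_i,\alpha_k\ket+\bra\alpha_k,\alpha_j\ket+\bra\alpha_j,\alpha_i\ket=c(i,k,j),
\end{equation}
where $c(i,k,j)=\pm1$ is the cyclic orientation of the triple. The quadratic condition follows at once. For four distinct indices we get $\bra\alpha_i-\alpha_j,\alpha_k-\alpha_l\ket=c(i,j,l)-c(i,j,k)$. This is $\pm2$ if the chords $ij$ and $kl$ cross, and $0$ otherwise. So (T2) says that $T$ is noncrossing, and \emph{it is automatic if $Q\setminus q$ has no multiple arrows}.

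A \emph{decorated tree} is an oriented tree $T$ with a total order $<_k$ on the edges at each vertex $k$. Put $\sigma_k(e)=1$ if $e$ starts at $k$, and $\sigma_k(e)=-1$ if it ends there. Let $Q(T)$ be the quiver whose vertices are the edges of $T$, with no arrows between disjoint edges, and with
\begin{equation}\label{QT}
\bra S_e,S_f\ket=\sigma_k(e)\sigma_k(f)\qquad\text{for } e<_kf .
\end{equation}
We decorate the graph of a tree basis by listing the neighbours of $k$ in the order in which they follow $k$ around the circle. Then \eqref{cyclic} shows that $Q\setminus q=Q(T)$. Every decorated tree occurs.

\begin{lem}\label{existence}\leavevmode
\begin{enumerate}
\item[(a)] Let $Q=Q(\hat T)$ and let $o$ be a leaf of $\hat T$. Define classes by $\alpha_o=0$ and $\alpha_i-\alpha_j=S_e$ for each edge $e\colon i\to j$. Then the $\alpha_i$, $i\neq o$, form a tree basis with graph $\hat T\setminus o$.
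\item[(b)] If $Q\setminus q=Q(T)$ and the Euler form of $Q$ is unimodular, there is a tree basis with graph $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Any decorated tree can be drawn in a disc without crossings, with its vertices on the boundary, so as to induce the given orders. To see this add one leaf at a time, noting that each complementary region meets the boundary in an arc.

For (a), draw $\hat T$ in this way and cut the circle at $o$ to obtain an order $\prec$. The $\alpha_i$, $i\neq o$, are a basis of the lattice, so (T1) defines a skew form on it. This form satisfies \eqref{cyclic} for all triples, including those containing $o$. Hence it satisfies \eqref{QT} and vanishes on disjoint edges, so it is the Euler form.

For (b), apply the same argument to $T$ and any vertex $o$. We obtain classes $\eta_i\in K(\A)$ with $\eta_o=0$, such that the others satisfy (T1) and are part of a $\Z$-basis. By unimodularity there is a class $\alpha$ with $\bra\alpha,\eta_i\ket=1$ for all $i\neq o$. The classes $\alpha_i=\alpha+\eta_i$ satisfy (T2), and (T1) with $o$ minimal. As $n$ is even their Gram matrix is nondegenerate, so they are independent.
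\end{proof}

For any connected basis and generic $Z$, attach to the ray $\R_{>0}Z(\alpha_i-\alpha_j)$ the Stokes factor
\begin{equation}\label{factors}
I-\kappa(\alpha_i,\alpha_j)\,\dt(\alpha_i-\alpha_j,Z)\,\s^{|\alpha_i-\alpha_j|}E_{ij},
\end{equation}
where $E_{ij}$ is an elementary matrix. For classes of length at most two this is the formula of \cite[Corollary 4.5]{bss}. Let $\calS(\s,Z)$ be the clockwise product of these factors over $\HH$, and let $V_\s(Z)$ be the matrix which \eqref{inverse} associates with them. By (D1), an off-diagonal entry $\calS(\s,Z)_{ij}$ vanishes unless $\alpha_i-\alpha_j$ is effective, that is unless the path from $i$ to $j$ in $T$ is directed.

\begin{definition}
A path in $T$ with successive edges $e_1,\dots,e_m$ is \emph{permitted} if it is directed and $\bra S_{e_a},S_{e_{a+1}}\ket=1$ for all $a<m$.
\end{definition}

\begin{lem}\label{pathLem}
Fix a connected basis and a path $i=i_0,\dots,i_m=j$ in $T$, with edges $e_1,\dots,e_m$. Suppose that {\rm(T1)} and {\rm(T2)} hold for the vertices and edges of this path. Then
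\begin{enumerate}
\item[(a)] the vanishing condition holds for $\alpha_i-\alpha_j$;
\item[(b)] the leading term of $V_\s(Z)_{ij}$ is $\bar V_{ij}$;
\item[(c)] $\calS(\s,Z)_{ij}=\prod_a\bra\alpha_{i_{a-1}},\alpha_{i_a}\ket s_{e_a}$ if the path is permitted, and $\calS(\s,Z)_{ij}=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma_a=\alpha_{i_{a-1}}-\alpha_{i_a}=\pm S_{e_a}$, and $\gamma_A=\sum_{a\in A}\gamma_a$ for $A\subset\{1,\dots,m\}$. The reduced decompositions of $\gamma_A$ correspond to the ordered partitions of the set $A$. By \eqref{cyclic} and (T2), the full subquiver of $Q$ on $e_1,\dots,e_m$ is an orientation of the $A_m$ diagram. If $A$ is not an interval, any object of $\A$ of class $\pm\gamma_A$ has disconnected support, so $\dt(\gamma_A,Z)=0$ for generic $Z$.

Work modulo the squares $s_e^2$. The elements $y_A=\s^{|\gamma_A|}x_{\gamma_A}$, for intervals $A$, then span a Lie algebra $\mathfrak p$, in which $[y_A,y_B]=0$ unless $A$ and $B$ are disjoint and adjacent. If $\gamma_A=\alpha_k-\alpha_l$, set
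\[
\rho(y_A)=\kappa(\alpha_k,\alpha_l)\,\s^{|\gamma_A|}E_{kl}.
\]
These matrices also commute unless the intervals are disjoint and adjacent. In the remaining case $\rho$ respects the bracket by the quadratic condition, since all the pairings involved are $\pm1$. So $\rho\colon\mathfrak p\to\mathfrak{gl}_n(\C[\s])$ is a homomorphism, and $\exp\rho(\epsilon_{\gamma_A})$ is the factor \eqref{factors} for $(k,l)$.

As \eqref{inverse} is a Lie series, the terms which contribute to $\bar f^{\gamma_A}$ are brackets in $\mathfrak p$. So $\bar f^{\gamma_A}=0$ unless $A$ is an interval, first for generic $Z$ and then by continuity. This gives (a). The leading term of $V_\s(Z)_{ij}$ comes from the products $E_{ik_1}E_{k_1k_2}\cdots E_{k_rj}$ whose indices lie in order along the path. Applying $\rho$ to the series for $\bar f^{\alpha_i-\alpha_j}$ therefore gives (b).

For (c) we may assume that the path is directed. Only factors with both indices on the path contribute to $\calS(\s,Z)_{ij}$. Reduce the product in (D2) modulo the $s_e^2$ and the variables not on the path. The result lies in $\exp\mathfrak p$, and applying $\rho$ shows that $\calS(\s,Z)_{ij}$ is independent of $Z$. Now choose $Z$ so that phases increase along the arrows of the $A_m$ subquiver. Its only stable representations are then the simples. So the $(i,j)$ entry is the stated product if the phases of $S_{e_1},\dots,S_{e_m}$ decrease, and is zero otherwise. They decrease exactly when all the arrows are $e_{a+1}\to e_a$, that is when the path is permitted.
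\end{proof}

\begin{prop}\label{stokes}
A tree basis is admissible and irreducible. Its matrix $\calS(\s)$ equals $\calS(\s,Z)$ for all generic $Z$. After conjugation by a diagonal matrix of signs, it is given by
\begin{equation}\label{formula}
\calS(\s)_{ij}=\begin{cases}\s^{|\alpha_i-\alpha_j|}&\text{if the path from $i$ to $j$ is permitted, or $i=j$},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Admissibility follows from \eqref{cyclic} and Lemma \ref{pathLem}(a). Irreducibility holds because $\bar V_{ij}\neq0$ for the edges of $T$. Each entry of the Stokes matrix is a series in the products $V_{ik_1}\cdots V_{k_rj}$, by \cite[Section 4.5]{bt_stokes}. By the triangle inequality for $\len$, its leading term depends only on the leading terms of $V$. So Lemma \ref{pathLem}(b) and (c) give $\calS(\s)=\calS(\s,Z)$. Since $T$ is a tree, the signs attached to its edges can be removed by a diagonal conjugation.
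\end{proof}

\begin{exm}
Take the quiver with arrows $1\to3\to2\to1$ and $3\to4$. The graph of the basis chosen in \cite[Section 8.1]{bss} has edges $1\to3$, $3\to2$, $3\to4$, labelled by $1,2,3$. The only permitted path of length two is $1\to3\to2$, and Lemma \ref{pathLem} gives
\[
\calS(\s)=I-s_1E_{13}+s_2E_{32}-s_3E_{34}-s_1s_2E_{12}.
\]
This is the matrix $\calS(\mu_2A_4)$ computed there.
\end{exm}

\section{$A_n$ quivers}\label{secAn}

Call a decorated tree \emph{alternating} if any three edges $e<_kf<_kg$ at a vertex satisfy $\sigma_k(e)=-\sigma_k(f)=\sigma_k(g)$. This forces all valencies to be at most three.

\begin{lem}\label{typeA}
For a decorated tree $T$ with $m$ edges the following are equivalent:
\begin{enumerate}
\item[$\bullet$] $T$ is alternating;
\item[$\bullet$] every triangle of $Q(T)$ is an oriented cycle;
\item[$\bullet$] $Q(T)$ is mutation equivalent to $A_m$.
\end{enumerate}
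Every quiver mutation equivalent to $A_m$ is of the form $Q(T)$. Moreover the orientation of $T$ can be prescribed, provided no trivalent vertex is a source or a sink.
\end{lem}

\begin{proof}
The triangles of $Q(T)$ are the triples of edges at a vertex, so \eqref{QT} gives the first equivalence. The mutation class of $A_m$ consists of the quivers of triangulations of an $(m+3)$-gon \cite{ccs}. In terms of dual trees, these are the line graphs of trees with $m$ edges and valencies at most three, oriented in any way which makes all triangles cyclic. This gives the second equivalence.

For the last claims, fix such a tree and an orientation as in the statement. At a bivalent vertex the two possible orders give the two orientations of an arrow. At a trivalent vertex there are two alternating orders, and they give the two cyclic orientations of a triangle.
\end{proof}

So every quiver mutation equivalent to $A_n$ has tree bases, by Lemma \ref{existence}(a). The bases of \cite[Section 8.1]{bss} are of this form: the edges point towards the leaf $o$, except that one of the two farther edges at each trivalent vertex is reversed.

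Now fix a tree basis, for any quiver, whose graph $T$ is alternating. At a trivalent vertex there are two directed paths of length two, and by \eqref{QT} exactly one of them is permitted. Hence the maximal permitted paths partition the edges of $T$, and each vertex lies on one or two of them. Add a trivial path at each vertex which lies on only one. We call the resulting paths \emph{threads}. Each vertex lies on exactly two threads, and each edge on one. A thread has one more vertex than edges, so there are $2n-(n-1)=n+1$ threads.

Let $G$ be the graph whose vertices are the threads, with an edge $i$ joining the two threads through $i$, for each vertex $i$ of $T$. Neighbours in $T$ share a thread, so $G$ is connected. It has $n+1$ vertices and $n$ edges, so it is a tree. Fix one thread $\theta_0$.

Given $Z\in\stab(\A)$, take one copy $\C_\theta$ of the plane for each thread $\theta$, and slit it along the rays
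\[
u_i+\R_{\leq0},\qquad i\in\theta,\quad u_i=Z(\alpha_i).
\]
These rays are disjoint, because $\Im u_i$ decreases strictly along a directed path. For each $i$, glue the two sheets which carry the $i$th slit crosswise along it. We obtain a connected cover of $\C$ of degree $n+1$ with $n$ simple ramification points. Let $g$ be the genus of its compactification, and $R\leq n$ the total ramification over $\infty$. The Riemann--Hurwitz formula reads $2g=R-n$. So $g=0$ and $R=n$, and the cover is a polynomial. There is a unique coordinate $x$ in which it has the form
\[
P_Z(x)=x^{n+1}+a_1x^{n-1}+\dots+a_n
\]
and $\arg x\to0$ along the positive real direction in $\C_{\theta_0}$.

\begin{prop}\label{polynomials}
The map $Z\mapsto P_Z$ is an open holomorphic embedding of $\stab(\A)$ in $M^\circ_{A_n}$. It pulls back the Saito structure to the structure at the Joyce point.
\end{prop}

\begin{proof}
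The sheets can be recovered from the polynomial. The two lifts of $u_i+\R_{\leq0}$ which start at the $i$th critical point form an arc. These $n$ arcs are disjoint, each contains just one critical point, and the components of their complement are the slit sheets.

Fix $Z_0$. Since the critical values are local coordinates, there is a holomorphic family $P'_Z$ through $P_{Z_0}$ with critical values $Z(\alpha_i)$. For $Z$ near $Z_0$ the arcs of $P'_Z$ are obtained from those of $P_{Z_0}$ by an isotopy. So $P'_Z$ is glued from the same sheets in the same way, and $P'_Z=P_Z$. Thus the map is a local biholomorphism. If $P_Z=P_{Z'}$, comparing sheets gives an automorphism of the tree $G$. It fixes $\theta_0$, and at each vertex it respects the order of the edges given by imaginary parts. So it is the identity, and $Z(\alpha_i)=Z'(\alpha_i)$ for all $i$. This proves injectivity.

Let $Z$ be generic. The rays $u_i+\R_{>0}$ meet no slit, nor does a half plane far to the right. The fibre over a point of this half plane is therefore identified with the set of threads, and $v_i$ is the difference of the two threads through $i$. Colour the vertices of $G$ alternately black and white, and take each $v_i$ to be black minus white. For $i\neq j$ we get $v_i\cdot v_j=1$ if $i$ and $j$ share a thread, and $v_i\cdot v_j=0$ otherwise. They share a thread exactly when they are joined by a permitted path. So the matrices \eqref{saito} and \eqref{formula} agree at $\s_J$.

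It remains to check the positivity in Lemma \ref{recognise}. The matrix $\calS(\tau\s_J)+\calS(\tau\s_J)^T$ is the entrywise product of the positive definite matrix $(v_i\cdot v_j)$ and $n-1$ further matrices, one for each edge $e$ of $T$. The matrix for $e$ has $(i,j)$ entry $\tau$ if $e$ separates $i$ from $j$, and $1$ otherwise. For $0\leq\tau\leq1$ it is positive semidefinite with unit diagonal. By the Schur product theorem the product is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAn}]
We have seen that tree bases exist. For any of them the triangles of $Q(T)=Q\setminus q$ are oriented cycles, since this holds in $Q$. So $T$ is alternating, and Proposition \ref{polynomials} applies.
\end{proof}

\section{Classification of admissible bases}\label{secClass}

To exploit the vanishing condition we must know which functions $\bar f^\delta$ are nonzero. A \emph{signed simple} is a class $\pm S_e$. Let $\Lambda$ be the set of classes admitting a reduced decomposition $\delta=\eta_1+\dots+\eta_m$ into signed simples with
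\[
\bra\eta_1+\dots+\eta_{a-1},\eta_a\ket\neq0,\qquad 2\leq a\leq m .
\]
For example, if $\eta$, $\eta'$ are signed simples with $\bra\eta,\eta'\ket\neq0$, then $a\eta+b\eta'\in\Lambda$ for all $a,b\geq1$. Let $\Lambda^+$ be the union of $\Lambda$ and the nonzero multiples of the simple classes.

\begin{lem}\label{nonvanishing}
If $\delta\in\Lambda$ then $\bar f^\delta\neq0$. If moreover $\len(\delta)\geq2$, then $\bar f^\delta$ is not constant.
\end{lem}

\begin{proof}
Let $m=\len(\delta)$. Consider the finitely many hyperplanes $H=\{Z(\beta)=0\}$ with $\len(\beta)\leq m$, and their forms $\omega_H=d\log Z(\beta)$. On the universal cover of their complement in $\operatorname{Hom}(K(\A),\C)$, define spaces of iterated integrals by $W_{-1}=0$ and
\[
W_k=\Big\{\phi: d\phi=\sum\phi_H\,\omega_H\text{ for some }\phi_H\in W_{k-1}\Big\}.
\]
Then $W_0=\C$, $W_kW_l\subset W_{k+l}$, and $(g-1)W_k\subset W_{k-1}$ for each deck transformation $g$.

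We recall why the $\phi_H$ are unique. One shows by induction on $k$ that invariant elements of $W_k$ are constant, and that the $\omega_H$ satisfy no nontrivial relation with coefficients in $W_k$. If $\phi\in W_k$ is invariant, then by induction the $\phi_H$ are invariant, hence constant, hence zero by taking residues. Given a relation with coefficients in $W_k$, applying $g-1$ shows that the coefficients are invariant, hence constant, hence zero.

On a small ball in $\stab(\A)$ avoiding the hyperplanes, \eqref{pde} gives $\bar f^\beta\in W_{\len(\beta)-1}$. It also shows that $\bar f^\beta$ is constant if $\beta$ is a multiple of a simple class. We prove that $\bar f^\delta\notin W_{m-2}$ by induction on $m$. For $m=1$ we have $\bar f^\delta=-1/2\pi i$. For $m\geq2$ put $\eta=\eta_m$. The coefficient of $d\log Z(\eta)$ in $d\bar f^\delta$ is
\[
\sum_{k\geq1}\kappa(\delta-k\eta,k\eta)\,\bar f^{\delta-k\eta}\,\bar f^{k\eta},
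\]
summed over the reduced decompositions. The terms with $k\geq2$ lie in $W_{m-3}$. The term with $k=1$ is a nonzero multiple of $\bar f^{\delta-\eta}$, which by induction does not lie in $W_{m-3}$. The claim follows.
\end{proof}

\begin{lem}\label{support}
If $Q$ is acyclic or mutation equivalent to a Dynkin quiver, then $\bar f^\delta=0$ for $\delta\notin\Lambda^+$.
\end{lem}

\begin{proof}
Fix a closed orthant. The $x_\beta$ with $\beta\in\Lambda$ in this orthant span the Lie algebra generated by the $x_\eta$ for its signed simples $\eta$. This algebra is preserved by each $\ad x_{k\eta}$, $k\geq1$, since we may add $\eta$ one copy at a time. It also contains each $[x_{k\eta},x_{l\eta'}]$. So the $x_\beta$ with $\beta\in\Lambda^+$ in the orthant span a Lie algebra as well. By \eqref{inverse} and (D1), it is enough to show that $\dt(\delta,Z)=0$ for all effective $\delta\notin\Lambda^+$.

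We use induction on $\len(\delta)$. By the Baker--Campbell--Hausdorff formula and the inductive hypothesis, the component of weight $\delta$ in the logarithm of the product (D2) is just $\epsilon_\delta$. So $\dt(\delta,Z)$ is independent of $Z$, and we need only find one $Z$ with no semistable object of class $\delta$.

If $Q$ is acyclic, let the phases increase along the arrows. The semistable objects are then direct sums of copies of one simple. In the other case, the dimension vectors of the indecomposables of $\A$ are $c$-vectors \cite{nc}, hence primitive, and they determine the indecomposables \cite{gp}. So at most one indecomposable $M$ has class proportional to $\delta$. For generic $Z$, each stable factor of a semistable object of class $\delta$ must be $M$. If $M$ exists it is not simple, and we destabilise it by giving one of its simple subobjects the largest phase.
\end{proof}

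\begin{lem}[cf.\ {\cite[Lemma 3.8]{bss}}]\label{quadratic}
If $n\geq3$ and the quadratic condition holds, there are an integer $\lambda\geq0$ and a total order $\prec$ such that $\bra\alpha_i,\alpha_j\ket=\lambda$ for $i\prec j$.
\end{lem}

\begin{proof}
Let $a,b,c$ be the pairings $\bra\alpha_i,\alpha_j\ket$, $\bra\alpha_j,\alpha_k\ket$, $\bra\alpha_k,\alpha_i\ket$. The condition says that $(a+b)(a+c)$ and its cyclic permutations vanish. So two of $a+b$, $b+c$, $c+a$ are zero. Hence all pairings have the same absolute value $\lambda$. If $\lambda\neq0$, their signs define a tournament without cyclic triples, which is a total order.
\end{proof}

\begin{lem}\label{detFour}
If the graph of a tree basis is not alternating, then $\calS(\s_J)+\calS(\s_J)^T$ has a principal $4\times4$ submatrix which is not block diagonal and has determinant $4$.
\end{lem}

\begin{proof}
Take three edges at a vertex $k$ which do not alternate. Two of them are consecutive among the three and have the same sign $\sigma_k$. By \eqref{QT} the third forms a permitted path with both of these or with neither. By \eqref{formula} the submatrix on the four endpoints is, up to order and signs,
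\[
\begin{pmatrix}2&1&1&1\\1&2&1&1\\1&1&2&0\\1&1&0&2\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}2&1&1&1\\1&2&0&0\\1&0&2&0\\1&0&0&2\end{pmatrix}.
\]
Both have determinant $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClass}]
(i) One direction is Proposition \ref{stokes}. Conversely take an irreducible admissible basis. Then $\lambda\neq0$ in Lemma \ref{quadratic}. Let $T'$ be the graph which joins $i$ and $j$ when $\alpha_i-\alpha_j$ is a multiple of a simple class.

We claim that $\bar f^{\alpha_i-\alpha_j}=0$ if $i$ and $j$ lie in different components of $T'$. Argue by induction on the length. For any $k$, one of the pairs $(i,k)$, $(k,j)$ also lies in different components. Together with the vanishing condition, this shows that every term on the right of \eqref{pde} is zero. So $\bar f^{\alpha_i-\alpha_j}$ is constant. Lemma \ref{nonvanishing} gives $\alpha_i-\alpha_j\notin\Lambda^+$, and the claim follows from Lemma \ref{support}. By irreducibility, $T'$ is connected.

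Since $n\geq3$, each edge of $T'$ meets another one. Write two such edges as $\alpha_i-\alpha_k=a\eta$ and $\alpha_k-\alpha_j=b\eta'$, with signed simples $\eta,\eta'$ and $a,b\geq1$. As in \eqref{cyclic} we have $ab\bra\eta,\eta'\ket=\pm\lambda$. Suppose $a>1$. Then $\eta$ is not a difference of two basis elements, by linear independence. So by Lemma \ref{nonvanishing} the decomposition
\[
\alpha_i-\alpha_j=\eta+\big((a-1)\eta+b\eta'\big)
\]
violates the vanishing condition. Hence $a=1$, and likewise $b=1$. Thus the basis is connected. The quivers under consideration have no multiple arrows (see \cite{fz} for finite type), so $\lambda=1$ and (T2) holds.

(ii) If $Q\setminus q$ is mutation equivalent to $A_{n-1}$, apply Lemma \ref{typeA} and Proposition \ref{polynomials}. Conversely, for a branch of the $A_n$ structure $\calS+\calS^T$ is the Gram matrix of linearly independent roots of type $A_n$. Four such roots with connected diagram are a basis of an $A_4$ lattice, so their Gram determinant is $5$. By Lemma \ref{detFour} the tree is alternating, and Lemma \ref{typeA} applies.

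(iii) In a quiver of finite type every triangle is an oriented cycle \cite{fz}. So by (i), Lemma \ref{typeA} and (ii), an irreducible admissible basis yields the $A_n$ structure. Here $\det(\calS+\calS^T)=n+1\geq5$, whereas this determinant is at most $4$ in types $D$ and $E$. A reducible basis has a block diagonal Stokes matrix, whereas the diagram of a basis of vanishing cycles is connected.
\end{proof}

\begin{exm}
The Euler form of an $E_8$ quiver is unimodular, and deleting the vertex on the short arm leaves an $A_7$ quiver. So it has a tree basis by Lemma \ref{existence}(b), and this yields the $A_8$ Saito structure.
\end{exm}

\begin{rmk}
Theorem \ref{thmClass} does not cover the lifts of mere quadratic jets considered in \cite[Section 6]{bss}. These lose information already in type $A$. For the quiver $1\leftarrow2\leftarrow3\leftarrow4$ with $\alpha_i=S_i+\dots+S_4$, discarding the cubic entry $\calS_{14}=s_1s_2s_3$ changes $\det(\calS+\calS^T)$ at $\s_J$ from $5$ to $4$.
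\end{rmk}

\section{Types $D$ and $E$}\label{secADE}

We use three classical facts, due to Lyashko, Looijenga and Deligne; see \cite{loo} and \cite[Sections 6 and 7]{hr}.
\begin{enumerate}
\item[$\bullet$] The map sending a point of $M_\Delta$ to its unordered critical values is finite, and is a covering over the locus of distinct values.
\item[$\bullet$] For fixed distinct critical values and a fixed distinguished system of paths, every distinguished basis of vanishing cycles occurs, up to signs, at some point of the fibre.
\item[$\bullet$] The distinguished bases are the $n$-tuples of roots whose reflections multiply to the monodromy, which is a Coxeter element.
\end{enumerate}
Since all Coxeter elements are conjugate, every numbering of $\Delta$ is the diagram of a distinguished basis.

\begin{lem}\label{ADE}
Let the graph $T$ of a basis be an orientation of the Dynkin diagram $\Delta$, and let
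\[
\calS(\s)=I+\sum_{e\colon i\to j}\pm s_eE_{ij},
\]
summed over the edges of $T$. Then the hypotheses of Lemma \ref{recognise} hold.
\end{lem}

\begin{proof}
Up to signs, $\calS(\tau\s_J)+\calS(\tau\s_J)^T$ is a convex combination of $2I$ and the Cartan matrix of $\Delta$. So it is positive definite.

Fix a generic $Z_0$. By the facts above, some point of $M_\Delta$ has critical values $Z_0(\alpha_i)$ and vanishing cycles $v_i$ with diagram $\Delta$. The germ of $F$ at this point continues along all paths in $\stab(\A)$ which avoid the hyperplanes $u_i=u_j$. If $i$ and $j$ are adjacent in $\Delta$, then $\Im(u_i-u_j)$ never vanishes. So only orthogonal cycles exchange places, and by the Picard--Lefschetz formula they are unchanged. Hence every branch of $F$ has the required Stokes matrix.

Let $Z_1$ lie on exactly one hyperplane $u_i=u_j$, so that $v_i\cdot v_j=0$. By finiteness, a branch of $F$ near $Z_1$ stays close to one point of $M_\Delta$ lying over $Z_1$. The corresponding function either has only nondegenerate critical points, or has an $A_2$ point. In the second case the two cycles vanishing along the short segment $[u_i,u_j]$ would have intersection number $\pm1$. But at a nearby $Z$ with no $\Im u_k$ between $\Im u_i$ and $\Im u_j$, this number is $v_i\cdot v_j=0$. So the first case holds. The critical values are then local coordinates, and the branch extends holomorphically across $Z_1$.

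Thus $F$ is defined and single-valued on the simply connected complement of a subset of codimension two. By Hartogs' theorem it extends to $\stab(\A)$. The preimage of the hypersurface $M_\Delta\setminus M_\Delta^\circ$ is a divisor contained in a set of codimension two, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmADE}]
(i) Orient $\Delta$ so that each vertex is a source or a sink. Attach a new leaf $o$, and extend these choices to a decorated tree $\hat T$. By Lemma \ref{existence}(a), the quiver $Q(\hat T)$ has a tree basis with graph $\Delta$. This graph has no directed path of length two, so the result follows from Proposition \ref{stokes} and Lemmas \ref{ADE} and \ref{recognise}.

(ii) Let $r$ be the chosen vertex, and $i\to p(i)$ the arrow leaving $i\neq r$. Then $\alpha_i=S_i+S_{p(i)}+\dots+S_r$, so the graph of the basis is the quiver $\Delta$ itself. If there is a directed path from $i$ to $j\neq i$, then $\bra\alpha_i,\alpha_j\ket=-1$. Disjoint edges of such a path are labelled by non-adjacent vertices. So (T1) and (T2) hold along each directed path, and Lemma \ref{pathLem} applies whenever $\alpha_i-\alpha_j$ is effective. As $\bra S_i,S_{p(i)}\ket=-1$, no path of length two is permitted. Therefore
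\[
\calS(\s,Z)=I-\sum_{i\neq r}s_iE_{i,p(i)}
\]
for all generic $Z$. Lemmas \ref{ADE} and \ref{recognise} now give the Saito structure on $\stab(\A)$ and on $\C\cdot\stab(\A)$, where $\A=\A(\Delta)$.

For generic $Z$ there is, up to shift, at most one semistable object of class $\alpha_i-\alpha_j$, and it is stable and rigid. The action of $\C$ does not change the semistable objects. So by (D1) formula \eqref{factors} persists at $\s_J$ along the orbits.

Finally let $Q$ be mutation equivalent to $\Delta$. By \cite[Section 3.4]{nagao} there is a torsion pair $(\mathcal T,\mathcal F)$ in $\A$ whose tilt $\A'=\bra\mathcal F,\mathcal T[-1]\ket$ is a finite heart with quiver $Q$. Choose $Z\in\stab(\A)$ with $\Re Z$ positive on the simples of $\A'$. Then $\Re Z$ is positive on the nonzero objects of $\mathcal F$ and negative on those of $\mathcal T$. Since $\mathcal F$ is closed under subobjects and $\mathcal T$ under quotients, all Harder--Narasimhan phases of objects of $\A'$ lie in $(-\frac12,\frac12)$. So a rotation by $\pi/2$ takes $(\A,Z)$ into $\stab(\A')$.
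\end{proof}

In (ii), Lemma \ref{pathLem}(b) shows that the connection has the same leading terms as Joyce's in all entries with $\pm(\alpha_i-\alpha_j)$ effective. For the linear $A_n$ quiver these are all the off-diagonal entries, and we recover the structure of \cite[Theorem 1]{bss}.

\begin{exm}
Let $\hat T$ be any decoration of the affine diagram $\tilde E_8$ in which each vertex is a source or a sink. Removing one of its three leaves gives $A_8$, $D_8$ or $E_8$. So the single quiver $Q(\hat T)$ yields all three Saito structures, for three different tree bases.
\end{exm}

\section{Mutations and analytic continuation}\label{secMut}

\subsection{Crossing a wall}
Let $g$ be a vertex of $Q$, and consider the wall of $\stab(\A)$ on which $S_g$ has phase $1$ and the other simples have phases in $(0,1)$. On its other side lies the chamber of the tilt $\A'$ containing $S_g[-1]$, whose quiver is $\mu_gQ$ (see \cite[Section 7]{bsm}). If $Q$ has no multiple arrows, the simple classes of $\A'$ are
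\begin{equation}\label{tilt}
-S_g,\qquad S_e+S_g\ \text{ for arrows } g\to e,\qquad S_e\ \text{ for the other } e\neq g .
\end{equation}
Every simple tilt is of this form, after possibly exchanging the two hearts.

\begin{proof}[Proof of Theorem \ref{thmMut} (i)]
Write $Q=Q(\hat T)$ as in Lemma \ref{typeA}. At each endpoint of the edge $g$ there is at most one edge $e$ with an arrow $g\to e$, and exactly one if the endpoint is trivalent. Orient $g$ and these edges so that they form a directed path. Continue outwards, avoiding trivalent sources and sinks. By Lemma \ref{typeA} we may assume that $\hat T$ has this orientation. Choose a leaf $o$ which is not an endpoint of $g$, and take the tree basis of Lemma \ref{existence}(a).

Each class in \eqref{tilt} is then a difference $\alpha_i-\alpha_j$, and just one of them involves $\alpha_o=0$. So the graph of the same basis with respect to $\A'$ has $n-1$ edges, and is connected. Condition (T1) does not depend on the heart, and (T2) holds because $\mu_gQ$ has no multiple arrows. Thus we have a tree basis for both hearts.

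By Theorem \ref{thmAn} and Lemma \ref{recognise}, the structure on $\stab(\A)$ extends to the open set $\C\cdot\stab(\A)$, which contains the wall. For either heart, and a generic stability condition, $\dt(\alpha_i-\alpha_j,Z)$ is $1$ if $\D$ has a semistable object of that class, and $0$ otherwise. Indeed, up to shift, such an object is an indecomposable representation of a subquiver of type $A_m$. So at generic points of $\stab(\A')$ near the wall, the two structures have the same $U$ and the same Stokes factors \eqref{factors}. Both matrices $V$ have spectrum in $(-\frac12,\frac12)$, so they agree by the uniqueness shown in the proof of Lemma \ref{recognise}. The flat eigenvectors are then proportional, and the structures glue.
\end{proof}

\subsection{A counterexample}
Let $Q$ be the acyclic quiver with arrows $1\to2$, $2\to3$, $1\to3$ and $3\to4$. Mutating from right to left, and writing multiplicities above the arrows, we find
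\begin{align*}
Q'=\mu_4\mu_3\mu_2Q:&\qquad 1\to2\to3\to4\xrightarrow{\,2\,}1,\\
Q''=\mu_3\mu_1\mu_2\mu_3Q:&\qquad 3\to1\to2,\quad 3\to2,\quad 2\xrightarrow{\,3\,}4\xrightarrow{\,2\,}3 .
\end{align*}

\begin{proof}[Proof of Theorem \ref{thmMut} (ii)]
Both Euler forms have Pfaffian $\pm1$. The quiver $Q'\setminus4$ is $Q(T)$ for a path $T$, and $Q''\setminus4$ is $Q(T)$ for a star with three outgoing edges. So both $Q'$ and $Q''$ have tree bases, by Lemma \ref{existence}(b).

Take any connected admissible basis for either quiver, and let $\lambda$ be as in Lemma \ref{quadratic}. It is nonzero, since the Euler form is. Among the three edges of the graph at least two pairs are adjacent. As in \eqref{cyclic}, each such pair is joined in the quiver by $\lambda$ arrows. The only positive multiplicity which occurs twice in $Q'$, or twice in $Q''$, is $1$. So $\lambda=1$, and deleting $q$ must leave at least two single arrows. This forces $q\in\{1,4\}$ for $Q'$, and $q=4$ for $Q''$. In each case no multiple arrow remains, so we have a tree basis.

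For $Q'$ the remaining subquiver is of type $A_3$, and we get the $A_4$ Saito structure by Theorem \ref{thmClass}(ii). For $Q''$ it is a triangle which is not an oriented cycle. So $\det(\calS+\calS^T)=4$ at $\s_J$ by Lemma \ref{detFour}, while every branch of the $A_4$ structure has $\det(\calS+\calS^T)=5$.
\end{proof}

\end{document}
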